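\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\rh}{\widehat{\mathbb{H}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\dd}{{\mathbb{D}}}
\newcommand{\vv}{{\mathbb{V}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand{\f}{{\mathcal{F}}}
\newcommand{\B}{{\mathbb{B}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Branch sets and regular transformations of quaternionic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

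\begin{document}
\maketitle

\begin{abstract}
Let $\B$ be the unit ball of the quaternions. C. Stoppato proved that every regular bijection of $\B$ is a regular Moebius transformation. We strengthen this theorem in two directions. We first replace $\B$ by two arbitrary axially symmetric domains, with no assumption on their connectivity or their boundaries. The regular bijections between them turn out to be the slice preserving bijections followed by the regular fractional transformations of the target, and a similar factorization holds for all locally injective inner maps. We then return to the ball and drop injectivity: the branch set of an inner function of degree $n\leq\infty$ accumulates at exactly $n-1$ of the 2-spheres $x+y\s$ of $\partial\B$. In particular, an inner function which is locally injective near $\partial\B$ is a regular Moebius transformation. The corresponding statement for the complex disc is false.
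\end{abstract}


\section{Introduction}\label{introduction}

Write $\hh$ for the skew field of quaternions, $\rh=\hh\cup\{\infty\}$ for its compactification, $\B$ for its open unit ball and $\s=\{q\in\hh:q^2=-1\}$ for the 2-sphere of imaginary units. We call $\iota$ the imaginary unit of $\cc$, to tell it from the quaternion $i$, and we set $\s_z=x+y\s$ for $z=x+\iota y$. Following G. Gentili and D. C. Struppa \cite{advances}, a function $f$ is \emph{regular} if $(\partial_x+I\partial_y)f(x+Iy)=0$ for every $I\in\s$. We work on \emph{symmetric domains}, the connected open subsets of $\hh$ which are unions of sets $\s_z$. If such a domain does not meet $\rr$ we also require, as in \cite{stem}, that $f(x+Iy)$ be affine in $I$, in the sense recalled in section \ref{sectionpreliminary}. A regular function is \emph{slice preserving} if it maps each plane $\rr+I\rr$ into itself.

An invertible quaternionic matrix $A=\left(\begin{smallmatrix}a&c\\ b&d\end{smallmatrix}\right)$ defines a classical Moebius transformation $g_A$ of $\rh$ and a \emph{regular fractional transformation} $\f_A$:
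$$g_A(q)=(qc+d)^{-1}(qa+b),\qquad \f_A(q)=(qc+d)^{-*}*(qa+b).$$
Here $*$ is the product of the algebra of regular functions. The maps $\f_A$ were introduced by C. Stoppato in \cite{moebius}, where the regular bijections of $\hh$ are shown to be affine and the following is proven.

\begin{theorem}[Stoppato]\label{stoppato}
Every regular bijection $\B\to\B$ is a \emph{regular Moebius transformation} $(1-q\bar p)^{-*}*(q-p)u$, with $p\in\B$ and $u\in\partial\B$.
\end{theorem}

A $*$-product of $n\geq1$ regular Moebius transformations is a \emph{Blaschke product of degree $n$}. These products have since been characterized among the functions which are continuous up to $\partial\B$ (see \cite{cordella}, and \cite{bolotnikov} for their structure). They are the simplest \emph{inner functions}, that is, regular functions $\B\to\B$ whose radial limits have modulus $1$ almost everywhere \cite{hardy,inner}. For other domains, a Riemann mapping theorem provides slice preserving bijections onto $\B$ when the planar section is simply connected and is not the whole plane (see \cite{gal}). It does not say which other regular bijections exist. Finally, the \emph{singular set} $N_f$, where the real differential of $f$ is not invertible, is empty if $f$ is injective \cite{twistor}. In general it equals the \emph{branch set}, where $f$ fails to be locally injective \cite{orientation}.

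In this paper we show that local injectivity and boundary values are enough to force the rigidity of theorem \ref{stoppato}, and that this rigidity is not confined to the ball. After the preliminaries of section \ref{sectionpreliminary}, we attach in section \ref{sectionangle} an angle $\psi\in[0,\pi)$ to each regular function without branch points. This angle is subharmonic, and it vanishes identically only for regular fractional transformations of slice preserving functions. In section \ref{sectionboundary} we study its boundary values.

Section \ref{sectionsymmetric} treats general domains. The notion of inner map used there is given in definition \ref{definner}; it includes all proper maps, hence all regular bijections.

\begin{theorem}\label{maindomains}
Let $\Omega,\Omega'\subseteq\hh$ be symmetric domains and let $f:\Omega\to\Omega'$ be regular, inner and locally injective. Then $f=\f_A\circ\varphi$ for a matrix $A\in GL(2,\hh)$ and a slice preserving function $\varphi$, possibly with real poles. If $f$ is surjective, they can be chosen so that $g_A(\Omega')=\Omega'$ and $\varphi(\Omega)=\Omega'$.
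\end{theorem}

\begin{corollary}\label{bijections}
Let $\Omega,\Omega'\subseteq\hh$ be symmetric domains. The regular bijections $\Omega\to\Omega'$ are exactly the maps $\f_A\circ\varphi$, where $\varphi:\Omega\to\Omega'$ is a slice preserving bijection and $g_A(\Omega')=\Omega'$. They are all slice preserving, unless $\partial\Omega'$ is contained in the union of two round 3-spheres or hyperplanes.
\end{corollary}

\noindent Thus a regular bijection between two symmetric domains exists if and only if their planar sections are biholomorphic through a map commuting with conjugation. This is an equivalence relation, although neither composition nor inversion preserves regularity.

In section \ref{sectionball} we come back to the ball, where we can allow branch points. For an inner function $f$, set $\deg f=n$ if $f$ is a Blaschke product of degree $n$, and $\deg f=\infty$ otherwise. We prove a reflection principle (theorem \ref{reflection}) and deduce the following count.

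\begin{theorem}\label{mainball}
Let $f:\B\to\B$ be an inner function. The closure of $N_f$ meets exactly $\deg f-1$ of the 2-spheres $x+y\s\subset\partial\B$, $y>0$.
\end{theorem}

\begin{corollary}\label{maincorollary}
An inner function which is locally injective outside a compact subset of $\B$ is a regular Moebius transformation.
\end{corollary}

\noindent A regular bijection of $\B$ is a homeomorphism, so theorem \ref{stoppato} is a special case. Corollary \ref{maincorollary} has no analog in one complex variable: $z^n$ has a single critical point for $n\geq2$, and $\exp\frac{z+1}{z-1}$ has none. The closest complex result we know is due to K. M. Dyakonov \cite{dyakonov} and requires the derivative to be an outer function. For proper branched coverings in dimension at least three, the link between a compact branch set and injectivity is a topological question, studied recently in \cite{zhong}. Inner functions need not be proper, and our methods are analytic.


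\section{Preliminary results}\label{sectionpreliminary}

Let $\Omega$ be a symmetric domain and let $D=\{z\in\cc:\s_z\subset\Omega\}$ be its planar section. The set $D^+=D\cap\{\im z>0\}$ is connected. The regular functions on $\Omega$ are the functions
$$f(x+Iy)=\alpha(z)+I\beta(z),\qquad z=x+\iota y,$$
where the \emph{stem function} $F=\alpha+\iota\beta:D\to\hh\otimes\cc\cong\cc^4$ is holomorphic and satisfies $F(\bar z)=\overline{F(z)}$ (see \cite{extension,stem}). On complexified spaces, bars and real and imaginary parts always refer to $\iota$. The function $f$ is slice preserving when $F$ takes values in $\rr\otimes\cc=\cc$. If $\varphi$ is slice preserving, the stem function of $f\circ\varphi$ is the composition of the two stem functions.

We denote by a dot the Euclidean product of $\hh$ and its $\cc$-bilinear extension. Then $F\cdot F$ is the stem function of the symmetrization $f^s$, which is multiplicative with respect to $*$. The image $f(\s_z)$ is
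$$\Sigma(F)=\alpha+\s\beta=\{p\in\hh:(F-p)\cdot(F-p)=0\},\qquad F=F(z).$$
This is a round 2-sphere, or a point if $\beta=0$, and it determines the vector $F$ up to conjugation. We will use three known results.

\begin{theorem}[\cite{orientation}]\label{branch}
A regular function on a symmetric domain is injective near a point if and only if its real differential at that point is invertible.
\end{theorem}

\begin{theorem}[\cite{moebius}]\label{fractional}
Let $A\in GL(2,\hh)$. On the union of the sets $\s_z$ which do not contain $g_A^{-1}(\infty)$, the function $\f_A$ is regular and equals $g_A$ preceded by a homeomorphism mapping each $\s_z$ onto itself. Moreover, $\f_A=g_A$ on $\rr\cup\{\infty\}$.
\end{theorem}

\begin{theorem}[{\cite[\S1.3]{cordella}}]\label{blaschke}
Let $f:\B\to\B$ be regular and continuous up to $\partial\B$, with $|f|=1$ on $\partial\B$. If its zero set consists of finitely many points and spheres, then $f$ is a Blaschke product.
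\end{theorem}

Next we recall the linear model of Moebius geometry. Endow $\vv=\hh\oplus\rr\oplus\rr$ with the bilinear form $\ip{\ }{\ }$ of signature $(5,1)$ whose quadratic form is $(p,s_1,s_2)\mapsto|p|^2-s_1s_2$, and extend it $\cc$-bilinearly. A real vector is \emph{spacelike}, \emph{null} or \emph{timelike} if its square is positive, zero or negative. The \emph{future cone} is
$$K=\{(p,s_1,s_2):|p|^2\leq s_1s_2,\ s_1,s_2\geq0\}.$$
For $F\in\hh\otimes\cc$ set $\widehat F=(F,1,F\cdot F)$, so that
\begin{equation}\label{lift}
\ip{\widehat F_1}{\widehat F_2}=-\tfrac12(F_1-F_2)\cdot(F_1-F_2).
\end{equation}
The real null lines are spanned by the vectors $\widehat p$ with $p\in\hh$ and by $\widehat\infty=(0,0,1)$. The action on these lines identifies the identity component $SO_0(\vv)$ with the group of the transformations $g_A$. By \eqref{lift}, $\Sigma(F)$ is the set of $p\in\rh$ with $\widehat p\perp\widehat F$. Up to a choice of coordinates, the curve $z\mapsto[\widehat F(z)]$ is the twistor transform of \cite{twistor}.

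Since our domains have arbitrary boundaries, we take boundary values along Brownian paths (see \cite{durrett}). A \emph{path} in a domain $\Delta$ of the upper half-plane will mean a planar Brownian path $\gamma(t)$, $0\leq t<\tau$, where $\tau<\infty$ is the exit time from $\Delta$. Limits along a path, and the word ``eventually'', refer to $t\to\tau$. ``Almost every'' means with probability one, for each starting point. The following facts are standard.

\begin{lemma}\label{brownian}
Let $O\subseteq\Delta$ be open.
\begin{enumerate}
\item Let $u$ be continuous and subharmonic on $O$. Along almost every path which eventually stays in $O$ with $u$ bounded above, $u$ has a finite limit. In particular, it does not tend to $-\infty$.
\item Let $g$ be holomorphic on $O$. Along almost every path which eventually stays in $O$ with $g$ bounded, $g$ has a limit. If the zeros of $g$ are isolated, this limit is almost surely not $0$.
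\item If $u$ is bounded, continuous and subharmonic on $\Delta$, then $u(z)$ is at most the expectation of $\lim u$ over the paths starting at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a rational time $t_0$ and an integer $m$, and condition on $t_0<\tau$ and $\gamma(t_0)\in\{u<m\}$. Until $\gamma$ leaves this open set, $m-u(\gamma(t))$ is a positive local supermartingale, so it has a finite limit at the exit time. For the paths in 1, that time is $\tau$ for some $t_0,m$. For 2, apply 1 to $\re g$, $\im g$ and $\log|g|$, recalling that almost every path misses a given countable set at positive times. Statement 3 follows from optional stopping and bounded convergence.
\end{proof}

\begin{definition}\label{definner}
A regular function $f:\Omega\to\Omega'$ between symmetric domains is \textnormal{inner} if, for almost every path $\gamma$ in $D^+$ whose endpoint is not in $D$, the sets $f(\s_{\gamma(t)})$ eventually avoid each compact subset of $\Omega'$.
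\end{definition}

Proper maps are clearly inner. For a bounded holomorphic function on the unit disc $\dd$, the limit along almost every path reaching $\partial\dd$ is the radial limit at the endpoint (see \cite{durrett}). So for $\Omega=\Omega'=\B$ the definition says that $\Sigma(F(\zeta))\subset\partial\B$ for almost all $\zeta\in\partial\dd$. By Fubini's theorem, this is the notion given in the introduction.


\section{The angle of a locally injective function}\label{sectionangle}

Let $F=\alpha+\iota\beta$ be the stem function of $f$ and write $\partial=\partial/\partial z$. Where $\beta\neq0$ we set
$$n=\frac{\beta}{|\beta|},\qquad b=\log|\beta|,\qquad e=\frac{\widehat F}{\sqrt2\,|\beta|}.$$
By \eqref{lift}, $\ip ee=0$ and $\ip e{\bar e}=1$. Hence $\re e$ and $\im e$ span a positive definite plane $P\subset\vv$, and $N=P^\perp$ has signature $(3,1)$. We write $x^P,x^N$ for the components of a real or complex vector $x$; thus $x^P=\ip x{\bar e}e+\ip xe\bar e$.

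The null lines of $N$ are spanned by the vectors $\widehat p$ with $p=\alpha+I\beta$, which are affine functions of $I\in\s$. Let $(I_1,I_2,I_3)=(i,j,k)$ and define $E_0,\ldots,E_3\in N$ by
\begin{equation}\label{frame}
\widehat p=|\beta|\Big(E_0+\sum_{l=1}^3(I\cdot I_l)E_l\Big).
\end{equation}
For $p'=\alpha+I'\beta$ we have $\ip{\widehat p}{\widehat p'}=|\beta|^2(I\cdot I'-1)$. Therefore $E_0,\ldots,E_3$ is an orthonormal basis of $N$, with $E_0\in K$ timelike. It depends continuously on $F$.

Since $\widehat F$ is holomorphic and the products $\ip ee$, $\ip e{\bar e}$ are constant,
\begin{equation}\label{de}
\bar\partial e=-(\bar\partial b)e,\qquad \partial e=(\partial b)e+W,\qquad\text{where } W=\frac{(\widehat F')^N}{\sqrt2\,|\beta|}.
\end{equation}
From $\ip{\widehat F'}{\widehat p}=-(F-p)\cdot F'=F'\cdot(I\beta)-\iota F'\cdot\beta$ we get
\begin{equation}\label{W}
\sqrt2\,|\beta|\,W=\iota(F'\cdot n)E_0+\sum_l(F'\cdot I_ln)E_l,\qquad \ip WW=\frac{F'\cdot F'}{2|\beta|^2}.
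\end{equation}
The next lemma recasts the known descriptions of the singular set \cite{mongodi,twistor,orientation}.

\begin{lemma}\label{criterion}
Let $z\in D^+$. The sphere $\s_z$ does not meet $N_f$ if and only if $\beta(z)\neq0$ and the real span of $\re W(z),\im W(z)$ contains a timelike vector.
\end{lemma}

\begin{proof}
If $\beta(z)=0$, then $f$ is constant on $\s_z$. Suppose $\beta(z)\neq0$, so that $df$ is injective on the tangent planes of $\s_z$. Differentiating the identity $\ip{\widehat F(z)}{\widehat p}=0$, where $p=f(q)$ and $q\in\s_z$, gives
$$\ip{\widehat F'}{\widehat p}\,dz+(F-p)\cdot df=0.$$
If $\ip W{\widehat p}\neq0$, the kernel of $df_q$ is tangent to $\s_z$, hence trivial. If $\ip W{\widehat p}=0$, the image of $df_q$ is orthogonal to $\beta$, so $q\in N_f$. Thus $\s_z$ misses $N_f$ if and only if the orthogonal complement of $\re W,\im W$ in $N$ contains no null line. This complement has dimension at least $2$, so the condition means that it is positive definite. This happens exactly when the span of $\re W,\im W$ contains a timelike vector.
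\end{proof}

In the rest of this section and in the next one, $\Delta\subseteq D^+$ is a domain such that $\s_z\cap N_f=\emptyset$ for all $z\in\Delta$. At a point of $\Delta$, multiply $W$ by a unimodular number to get a vector $U_1+\iota V_1$ whose square is real and nonpositive. Then $U_1\perp V_1$ and $\ip{U_1}{U_1}\leq\ip{V_1}{V_1}$. By lemma \ref{criterion}, $U_1$ is timelike, so $V_1$ is spacelike or zero and $\ip WW\neq0$. We can therefore write, uniquely and smoothly on $\Delta$,
$$W=aT,\qquad a\in\cc\setminus\{0\},\qquad T=U+\iota V,\qquad \ip TT=-1,$$
with $U\in K$ timelike. Here $U\perp V$ and $0\leq\ip VV=1+\ip UU<1$.

\begin{definition}
The \textnormal{angle} of $f$ is the continuous function $\psi:\Delta\to[0,\pi)$ such that $\ip VV=\sin^2\frac\psi2$ and $\ip UU=-\cos^2\frac\psi2$. We set $c=\cos\psi=-\ip T{\overline T}$.
\end{definition}

For a fixed space $N$, such vectors $T$ form the crown domain of hyperbolic 3-space \cite{crown}. Its radius function is a multiple of $\psi$ and is known to be plurisubharmonic \cite{lempert}. In our case $N$ moves with $z$, and we will see that the motion contributes a term of the right sign.

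By \eqref{W}, the function $w=-\iota\sqrt2\,|\beta|a$ is a continuous square root of $F'\cdot F'$, hence it is holomorphic. So is $\theta=F'/w$, and
\begin{equation}\label{T}
T=(\theta\cdot n)E_0-\iota\sum_l(\theta\cdot I_ln)E_l,\qquad \re(\theta\cdot n)>0,\qquad c=2|\theta\cdot n|^2-|\theta|^2.
\end{equation}
The vector $T$ differs from the holomorphic vector $\widehat F'/(\iota w)$ by a multiple of $e$, so $(\bar\partial T)^N=0$. Set $S=(\partial T)^N$. Differentiating $\ip Te=\ip T{\bar e}=0$ and $\ip TT=-1$, we obtain
\begin{equation}\label{dT}
\partial T=S+a\bar e,\qquad\bar\partial T=c\,\bar a\,e,\qquad\ip ST=0,\qquad \partial c=-\ip S{\overline T}.
\end{equation}

\begin{proposition}\label{subharmonic}
On $\Delta$ we have
\begin{equation}\label{laplacians}
2\,\ddb b=-|a|^2\cos\psi,\qquad \ddb(1-c)=|a|^2\sin^2\psi+\ip S{\overline S}.
\end{equation}
The angle $\psi$ is subharmonic, and $\ddb\psi\geq|a|^2\sin\psi$ wherever $\psi>0$.
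\end{proposition}

\begin{proof}
Pair the identity $\bar\partial\partial e=\partial\bar\partial e$ with $\bar e$. Since $\ip{\bar\partial W}{\bar e}=-\ip W{\overline W}$, formula \eqref{de} gives $2\,\ddb b=\ip W{\overline W}=-c|a|^2$. The $N$-component of $\bar\partial\partial T=\partial\bar\partial T$ reads $(\bar\partial S)^N=|a|^2(cT-\overline T)$. Hence
$$\ddb(1-c)=\bar\partial\ip S{\overline T}=|a|^2(1-c^2)+\ip S{\overline S}.$$

Where $\psi>0$, the vectors $U,V$ span a plane whose orthogonal complement in $N$ is positive definite. Since $S\perp T$, the component of $S$ in the complexified plane has the form $\sigma R$, with $R=\overline T-cT$ and $\sigma\in\cc$. We compute $\partial c=\sigma(1-c^2)$ and $\ip R{\overline R}=c(1-c^2)$, so that
$$\ip S{\overline S}\geq\frac{c\,|\partial c|^2}{1-c^2}=c\,|\partial\psi|^2.$$
On the other hand, $\ddb(1-c)=\sin\psi\,\ddb\psi+c\,|\partial\psi|^2$. The inequality follows. Finally, a nonnegative continuous function which is subharmonic where it is positive is subharmonic.
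\end{proof}

We now identify the functions with zero angle. Let $\Lambda_0=\rr\oplus\rr\oplus\rr\subset\vv$, a subspace of signature $(2,1)$.

\begin{proposition}\label{rigid}
Suppose $\Delta=D^+$ and $\psi\equiv0$. Then $\widehat F$ takes values in $\Lambda\otimes\cc$ for a subspace $\Lambda\subset\vv$ of signature $(2,1)$. There exist transformations $g_A\in SO_0(\vv)$ with $g_A\Lambda_0=\Lambda$, and for each of them $f=\f_A\circ\varphi$, where $\varphi$ is slice preserving with at most real poles.
\end{proposition}

\begin{proof}
The vector $T$ is real, so $S$ is the conjugate of $(\bar\partial T)^N=0$. By \eqref{de} and \eqref{dT}, the span of $e,\bar e,T$ is stable under differentiation. Hence $\Lambda=P\oplus\rr T$ is constant. The group $SO_0(\vv)$ is transitive on the subspaces of signature $(2,1)$, so $g_A$ exists.

Write $g_A^{-1}\widehat F=(u_1,u_2,u_3)$, where the $u_l$ are $\cc$-valued stem functions on $D$ and $u_1^2=u_2u_3$. Let $\varphi$ be the slice preserving function with stem function $\phi=u_1/u_2$. For $z\in D^+$, the vector $\widehat F(z)$ is not a multiple of a real vector. Hence $u_2(z)\neq0$, $\phi(z)\notin\rr$ and
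$$\Sigma(F(z))=g_A(\s_{\phi(z)}).$$
This sphere does not contain $\infty$, so by theorem \ref{fractional} it equals $\Sigma(G(\phi(z)))$, where $G$ is the stem function of $\f_A$. Thus at each point of $D^+$ the vector $F$ equals $G\circ\phi$ or its conjugate. The two cases exclude each other because $\beta\neq0$, so one of them holds on all of $D^+$. The second would make $F$ antiholomorphic, hence constant. Therefore $f=\f_A\circ\varphi$ on $\Omega\setminus\rr$. At a real point $x$, the definition of $\phi$ gives $f(x)=g_A(\phi(x))=\f_A(\varphi(x))$.
\end{proof}


\section{Boundary values of the angle}\label{sectionboundary}

We describe two situations in which $\psi$ tends to $0$. In the first one, the spheres $\Sigma(F)$ shrink.

\begin{lemma}\label{shrinking}
Along almost every path in $\Delta$ on which $\beta\to0$, we have $\psi\to0$.
\end{lemma}

\begin{proof}
Being bounded and subharmonic, $\psi$ has a limit along almost every path. Let $\varepsilon\in(0,\pi/2)$ be rational. By proposition \ref{subharmonic}, $u=2b+(\cot\varepsilon)\psi$ is subharmonic on $\{\psi>\varepsilon\}$. If $\beta\to0$ and $\lim\psi>\varepsilon$, then $u\to-\infty$. By lemma \ref{brownian}, this has probability zero.
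\end{proof}

In the second situation, the spheres approach a fixed 3-sphere from one side. We first need to know that $T$ converges.

\begin{lemma}\label{convergence}
Along almost every path in $\Delta$ on which $F$ has a finite limit with nonzero imaginary part, $T$ has a finite limit.
\end{lemma}

\begin{proof}
By \eqref{T}, $|\theta|^2\leq2|\theta\cdot n|^2+1\leq2|1+\theta\cdot n|^2$. Moreover, $|\theta|\geq1$ because $\theta\cdot\theta=1$. Let $n_0\in\hh$ have rational coordinates. On the open set $\{|n-n_0|<1/4\}$ we get $|1+\theta\cdot n_0|\geq|\theta|/3$. There, the functions $\theta/(1+\theta\cdot n_0)$ and $1/(1+\theta\cdot n_0)$ are holomorphic and bounded, and the second has no zeros. Each path under consideration eventually stays in one of these countably many sets. By lemma \ref{brownian}, $\theta$ converges almost surely, and by \eqref{T} so does $T$.
\end{proof}

Fix $\nu\in\vv$ with $\ip\nu\nu=1$. The equation $\ip\nu{\widehat p}=0$ defines a 3-sphere or a hyperplane. For $p=\alpha+I\beta$, write
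\begin{equation}\label{height}
\ip\nu{\widehat p}=h_0+h_1\cdot I,\qquad\text{so that}\qquad -|\beta|\,\nu^N=h_0E_0-\sum_l(h_1\cdot I_l)E_l.
\end{equation}
Here $h_0$ is real and $h_1$ is a purely imaginary quaternion. Set $\eta=\ip\nu e$ and $\kappa=-\ip{\nu^N}{\nu^N}$. Then $\nu^P=\bar\eta e+\eta\bar e$ and $2|\eta|^2=1+\kappa$. Where $\ip{\widehat F}\nu\neq0$, we define a holomorphic map $Z$ and a harmonic map $X$ by
$$Z=\frac{\widehat F}{\ip{\widehat F}\nu},\qquad X=\re Z-\nu.$$
If also $\beta\neq0$, then $Z=e/\eta$ and $\re Z=\nu^P/(1+\kappa)$. Hence
\begin{equation}\label{X}
X=-\frac{\nu^N+\kappa\nu}{1+\kappa},\qquad\ip XX=-\frac\kappa{1+\kappa},\qquad \eta Z'=W-\ip W\nu Z.
\end{equation}

\begin{proposition}\label{onesided}
Consider the paths in $\Delta$ along which $F$ has a finite limit with nonzero imaginary part, $h_0$ is eventually positive, $h_0\to0$ and $\limsup|h_1|/h_0\leq1$. Along almost all of them, $\ip\nu T\to0$ and $\psi\to0$.
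\end{proposition}

\begin{proof}
By lemma \ref{convergence} we may assume that $T\to T_\infty$. By \eqref{height}, $\nu^N=O(h_0)$, so $\ip\nu T\to0$. By \eqref{height} and \eqref{X},
\begin{itemize}
\item[(a)] $X/h_0$ is eventually bounded and its limit points lie in $K\setminus\{0\}$;
\item[(b)] $(\eta/a)Z'\to T_\infty$.
\end{itemize}
If $T_\infty$ is a complex multiple of a vector of $K$, then $\ip{T_\infty}{T_\infty}=-1$ forces $T_\infty$ to be real, and $\psi\to0$. We prove that the opposite case has probability zero.

In that case there are real linear forms $\lambda,\mu$ on $\vv$ such that $\lambda>0$ on $K\setminus\{0\}$ and
\begin{equation}\label{forms}
\mu(T_\infty)-\frac{\mu(x)}{\lambda(x)}\,\lambda(T_\infty)\neq0\qquad\text{for all }x\in K\setminus\{0\}.
\end{equation}
Indeed, if $T_\infty$ is a multiple of a real spacelike vector, we can take $\lambda(T_\infty)=0\neq\mu(T_\infty)$. If it is not a multiple of a real vector, we take $\lambda(T_\infty)\neq0$ and $\mu(T_\infty)/\lambda(T_\infty)\notin\rr$. The required conditions are open, because $K$ has a compact base. So $\lambda,\mu$ may be chosen with rational coefficients.

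Set $\rho=\lambda(X)$ and $\xi=\mu(X)/\rho$. Then $2\,\partial\rho=\lambda(Z')$ and $2\rho\,\partial\xi=\mu(Z')-\xi\lambda(Z')$. By (a), (b) and \eqref{forms}, for some integer $m>0$ the path eventually stays in the open set
$$O=\{\eta\neq0,\ \rho>0,\ |\xi|<m,\ |\partial\log\rho|<m|\partial\xi|\}.$$
The functions $\rho$ and $\rho\xi$ are harmonic, so
$$\ddb\log\rho=-|\partial\log\rho|^2,\qquad\ddb\xi=-2\re(\partial\xi\;\bar\partial\log\rho).$$
Hence $u=\log\rho+\exp(3m(\xi+m))$ satisfies, on $O$,
$$\ddb u\geq\big(-m^2+(9m^2-6m^2)\exp(3m(\xi+m))\big)|\partial\xi|^2\geq0.$$
Along our path $\rho\to0$, so $u\to-\infty$. There are countably many triples $(\lambda,\mu,m)$, and lemma \ref{brownian} concludes the proof.
\end{proof}


\section{Regular transformations of symmetric domains}\label{sectionsymmetric}

We now show that, for an inner map into a symmetric domain, the two situations of section \ref{sectionboundary} are essentially the only ones.

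\begin{theorem}\label{vanishing}
Let $f:\Omega\to\Omega'$ be a regular, inner and locally injective function between symmetric domains. Then $\psi\equiv0$ on $D^+$.
\end{theorem}

\begin{proof}
By theorem \ref{branch}, the angle is defined on $\Delta=D^+$. If $f$ is slice preserving, then $\psi\equiv0$ by \eqref{T}, so we assume that it is not. By proposition \ref{subharmonic} and lemma \ref{brownian}, it suffices to prove that $\psi\to0$ along almost every path. A path whose endpoint is in $D$ ends on the real axis, where $\beta=0$, and lemma \ref{shrinking} applies. We may thus consider paths along which $\Sigma(F)$ eventually avoids each compact subset of $\Omega'$.

\emph{Step 1: $F$ converges.} Fix $p\in\Omega'$. The inversion $q\mapsto(q-p)/|q-p|^2$ maps $\Sigma(F)$ onto $\Sigma(\widetilde F)$, where
$$\widetilde F=\frac{F-p}{(F-p)\cdot(F-p)}.$$
Eventually $\Sigma(F)$ avoids a ball centered at $p$, so $\Sigma(\widetilde F)$ and $\widetilde F$ are bounded. The function $\widetilde F\cdot\widetilde F$ has no zeros. By lemma \ref{brownian}, $F=p+\widetilde F/(\widetilde F\cdot\widetilde F)$ almost surely has a finite limit $F_\infty$, and $\Sigma(F_\infty)\subseteq\partial\Omega'$. By lemma \ref{shrinking}, we may assume $\im F_\infty\neq0$.

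\emph{Step 2: the limit sphere projects onto a segment.} Define $\pi:\hh\to\rr^2$ by $\pi(q)=(q\cdot1,|q|^2)$. Its fibers are the sets $\s_z$. Both $\Omega'$ and the nowhere dense set $\partial\Omega'$ are unions of fibers. Hence $\pi(\partial\Omega')$ is disjoint from $\pi(\Omega')$ and has empty interior. The map $I\mapsto\pi(\alpha+I\beta)$ is the restriction to $\s$ of an affine map $\rr^3\to\rr^2$, and such a map has the same image on the unit sphere and on the closed unit ball. So $\pi(\Sigma(F_\infty))$ is convex with empty interior: it is a point or a segment.

If it is a point, then $\Sigma(F_\infty)$ is one of the spheres $\s_z$, and the components of $F$ along $i,j,k$ tend to $0$. One of these components is not identically zero, so this has probability zero by lemma \ref{brownian}. We are left with the case of a segment.

\emph{Step 3: the approach is one-sided.} Choose affine coordinates $(r,h)$ on $\rr^2$ in which the segment is $[-1,1]\times\{0\}$. We have $h(\pi(q))=\ip\nu{\widehat q}$ for a nonzero $\nu\in\Lambda_0$. This function vanishes on $\Sigma(F_\infty)$, so $\nu$ lies in the limit of the planes $P$, and we may rescale $h$ to get $\ip\nu\nu=1$. In these coordinates,
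$$\pi(\Sigma(F))=\{(r_0+r_1\cdot x,\ h_0+h_1\cdot x):x\in\rr^3,\ |x|\leq1\},$$
with $h_0,h_1$ as in \eqref{height}. Along the path, $r_0,h_0,h_1\to0$ and $|r_1|\to1$. This set lies in $\pi(\Omega')$, so it misses the segment. For each $\delta\in(0,1)$ we eventually have $|r_0|+\delta|r_1|<1$. Then $h_0+h_1\cdot x\neq0$ for $|x|\leq\delta$, that is, $|h_0|>\delta|h_1|$. Changing the sign of $h$ if necessary, we find that $h_0$ is eventually positive and that $\limsup|h_1|/h_0\leq1$.

\emph{Step 4: only countably many $\nu$ occur.} For $|s|\leq1/2$, take $x=(s-r_0)r_1/|r_1|^2$. From some time on, $|x|\leq3/4$ for all such $s$, and the corresponding point of $\pi(\Omega')$ has first coordinate $s$ and positive second coordinate. The latter is continuous in $s$ and in time, and it tends to $0$. Hence $\pi(\Omega')$ contains $[-1/2,1/2]\times(0,\varepsilon)$ for some $\varepsilon>0$.

Choose a point of $\mathbb{Q}^2$ in this parallelogram, close to the midpoint of the segment. It has a unique nearest point in $\rr^2\setminus\pi(\Omega')$, namely its orthogonal projection on the line $h=0$. So the rational point determines the line, and the line determines $\nu$ up to sign.

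Applying proposition \ref{onesided} to each of these countably many $\nu$, we conclude that $\psi\to0$ almost surely.
\end{proof}

To choose $g_A$ among the transformations preserving $\Omega'$, we need a lemma on domains with two axes of symmetry. Let $M_0=\Lambda_0^\perp$ be the space of purely imaginary quaternions. For a positive definite subspace $M\subset\vv$, let $SO(M)$ be its rotation group, acting trivially on $M^\perp$. A subset of $\rh$ is symmetric exactly when it is invariant under $SO(M_0)$.

\begin{lemma}\label{twoaxes}
Let $\Omega'$ be a symmetric domain which is invariant under $SO(M)$, for a positive definite subspace $M\subset\vv$ of dimension $3$. Then some $g\in SO_0(\vv)$ preserves $\Omega'$ and maps $M_0$ onto $M$. If $M\neq M_0$, then $\partial\Omega'$ lies in the union of two round 3-spheres or hyperplanes.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of the closed group of all conformal transformations of $\rh$ which preserve $\Omega'$. It is a subalgebra of
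$$\mathfrak{so}(\vv)=\wedge^2M_0\oplus(M_0\wedge\Lambda_0)\oplus\wedge^2\Lambda_0$$
containing $\wedge^2M_0$ and $\wedge^2M$. Quaternionic conjugation preserves $\Omega'$, and it acts as $-1$ on the middle summand and as $1$ on the others. Since $M_0$ is an absolutely irreducible $SO(M_0)$-module, it follows that
$$\mathfrak g=\wedge^2M_0\oplus(M_0\wedge R)\oplus\mathfrak h$$
for some subspaces $R\subseteq\Lambda_0$ and $\mathfrak h\subseteq\wedge^2\Lambda_0$. Taking brackets gives $\mathfrak hR\subseteq R$ and $\wedge^2R\subseteq\mathfrak h$. Thus $\mathfrak g$ preserves $E=M_0\oplus R$ and contains $\wedge^2E$.

The space $M^\perp$ has signature $(2,1)$, so it does not contain $M_0$. Hence $(\wedge^2M)E$ is a nonzero subspace of $M\cap E$, and $M\subseteq E$ by irreducibility. The connected group generated by $\wedge^2E$ acts on the set of positive definite 3-dimensional subspaces $M'\subseteq E$. Its orbits are open, because $M'\wedge(E\cap M'^\perp)$ fills the tangent space of the Grassmannian at $M'$. This set of subspaces is also connected. This is clear if $E$ is positive definite. Otherwise $E$ is an orthogonal sum $E_+\oplus\rr v$, with $E_+$ positive definite and $\ip vv\leq0$, and shrinking the $v$-component retracts the set onto a Grassmannian of $E_+$. So the action is transitive, which proves the first statement.

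If $M\neq M_0$, then $R$ contains a vector $v\neq0$, and $\Omega'$ is invariant under the group generated by $\wedge^2(M_0\oplus\rr v)$. Up to a Moebius transformation, the 3-dimensional orbits of this group are concentric spheres if $v$ is spacelike, parallel hyperplanes if $v$ is null, and the half-hyperplanes bounded by a fixed plane if $v$ is timelike. They are parametrized by an interval or a circle. The complement of their union has dimension at most $2$, so removing it does not disconnect $\Omega'$. The parameters of the orbits contained in $\Omega'$ therefore form a connected open set, which has at most two ends. The second statement follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{maindomains}]
Theorem \ref{vanishing} and proposition \ref{rigid} give $f=\f_A\circ\varphi$, with $g_A\Lambda_0=\Lambda$. If $f$ is surjective, then $\Omega'=g_A(\varphi(\Omega))$ by theorem \ref{fractional}. The set $\varphi(\Omega)$ is symmetric, so $\Omega'$ is invariant under $SO(\Lambda^\perp)$. By lemma \ref{twoaxes}, we can apply proposition \ref{rigid} again with a transformation $g_A$ preserving $\Omega'$. For this choice, $\varphi(\Omega)=g_A^{-1}(\Omega')=\Omega'$.
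\end{proof}

\begin{proof}[Proof of corollary \ref{bijections}]
By invariance of domain, a regular bijection $f:\Omega\to\Omega'$ is a homeomorphism, hence proper and inner. Theorem \ref{maindomains} gives the factorization, and $\varphi$ is injective because $f$ is. Conversely, if $g_A(\Omega')=\Omega'$, then $\f_A$ is a regular bijection of $\Omega'$ by theorem \ref{fractional}. So $\f_A\circ\varphi$ is a regular bijection for each slice preserving bijection $\varphi:\Omega\to\Omega'$. Finally, if $f$ is not slice preserving, then $\Lambda\neq\Lambda_0$ and the second statement of lemma \ref{twoaxes} applies.
\end{proof}

\begin{remark}
In theorem \ref{maindomains}, it is not enough to assume that $N_f$ is compact.
\end{remark}

Indeed, $f(q)=q+q^{-1}i$ is a proper regular map $\hh\setminus\{0\}\to\hh$, and its differential is invertible for small and for large $|q|$. It maps $\rr\setminus\{0\}$ onto a hyperbola, whereas $\f_A\circ\varphi$ maps real points into a circle or a line. The ball behaves differently, as we now show.


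\section{Regular transformations of the unit ball}\label{sectionball}

Throughout this section $f:\B\to\B$ is regular, $F:\dd\to\hh\otimes\cc$ is its (bounded) stem function and $d=F\cdot F$. We use the notation of section \ref{sectionboundary} with $\nu=(0,1,-1)$, so that $\ip\nu{\widehat p}=(1-|p|^2)/2$ and $\ip\nu{\widehat F}=(1-d)/2$.

Where $\beta\neq0$, the inclusion $\Sigma(F)\subset\B$ says that $h_0>|h_1|$. Then $-\nu^N$ is a timelike vector of $K$, $\kappa>0$ and $d\neq1$, and $X$ is timelike by \eqref{X}. Where $\beta=0$, we have $d=|\alpha|^2<1$ and $\ip XX=-1$. So $X$ is harmonic and timelike on all of $\dd$. Explicitly,
$$X=\Big(\re\frac{2F}{1-d},\ \re H,\ \re H\Big),\qquad H=\frac{1+d}{1-d}.$$
Since $H(0)>0$, the map $X$ takes values in the interior of $K$. In particular, $|d|<1$ and every component of $X$ is bounded in modulus by $\re H$. The positive harmonic function $\re H$ is the Poisson integral of a measure $\sigma$ on $\partial\dd$, the Clark measure of $d$ at $1$. Applying Harnack's inequality to the functions $-\ip Xx$ with $x\in K$, we get
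\begin{equation}\label{harnack}
X(z)-\frac{1-|z|}{1+|z|}\,X(0)\in K\qquad\text{for all }z\in\dd.
\end{equation}

We need one more subharmonic function. Where the angle is defined, set $L=\ip\nu U>0$.

\begin{lemma}\label{second}
Let $\Delta$ be a domain on which the angle is defined and $c\geq7/8$. Then $\kappa\leq2L^2$, and the bounded function
$$\Phi=1-(1+L^2)^{-1/4}+6(1-c)$$
is subharmonic on $\Delta$.
\end{lemma}

\begin{proof}
Let $u=U/\cos\frac\psi2$, a unit timelike vector, and write $S=S_0u+S_1$ with $S_1\perp u$. From $\ip ST=0$ we get $|S_0|\leq\tan\frac\psi2\,|S_1|$, where $\tan^2\frac\psi2\leq1/15$. Hence $\ip S{\overline S}=s^2$ for some $s\geq0$, and $|S_1|^2\leq\frac{15}{14}s^2$. The vector $\nu^N$ is timelike and its component along $u$ has modulus $L/\cos\frac\psi2$, so $\kappa\leq L^2/\cos^2\frac\psi2\leq2L^2$. With $Y=1+L^2$, it follows that
$$|\ip\nu S|\leq\frac{L(|S_0|+|S_1|)}{\cos\frac\psi2}\leq2Ls,\qquad |\eta|^2=\frac{1+\kappa}2\leq\frac Y{2\cos^2\frac\psi2}\leq Y,$$
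$$|\partial c|=|\ip S{\overline T-T}|=2|\ip{S_1}V|\leq2s\sin\psi.$$

By \eqref{dT}, $\partial\ip\nu T=\ip\nu S+a\bar\eta$ and $\bar\partial\ip\nu T=c\,\bar a\eta$. Moreover, $\partial\bar a=-(\partial b)\bar a$ because $|\beta|a$ is holomorphic, and $\partial\eta=(\partial b)\eta+a\ip\nu T$ by \eqref{de}. Since $L=\re\ip\nu T$, we obtain
$$\partial L=\tfrac12\ip\nu S+\cos^2\tfrac\psi2\;a\bar\eta,\qquad\ddb L=c|a|^2L+\re(\bar a\eta\,\partial c).$$
Therefore
$$|\partial L|^2\leq\frac Y2\big(|a|+\sqrt2\,s\big)^2\leq Y\Big(\frac7{12}|a|^2+7s^2\Big),\qquad\ddb L\geq\frac78|a|^2L-2\sqrt Y\,|a|\,s\sin\psi.$$
The function $\chi(L)=1-Y^{-1/4}$ has $\chi'=\frac12LY^{-5/4}$ and $\chi''\geq-\frac34L^2Y^{-9/4}$. When we insert these bounds in $\ddb\chi(L)=\chi'\ddb L+\chi''|\partial L|^2$, the two terms $\frac7{16}L^2Y^{-5/4}|a|^2$ cancel, and
$$\ddb\chi(L)\geq-\frac{21}4L^2Y^{-5/4}s^2-LY^{-3/4}|a|\,s\sin\psi\geq-6\big(s^2+|a|^2\sin^2\psi\big).$$
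By \eqref{laplacians}, the last expression equals $-6\,\ddb(1-c)$.
\end{proof}

We can now prove the reflection principle. It assumes no continuity at the boundary.

\begin{theorem}\label{reflection}
Let $f:\B\to\B$ be regular and let $\zeta\in\partial\dd$ with $\im\zeta>0$. Suppose that the radial limits of $f$ have modulus $1$ almost everywhere in a neighborhood of $\s_\zeta$ in $\partial\B$. The following are equivalent:
\begin{enumerate}
\item the closure of $N_f$ does not meet $\s_\zeta$;
\item $\zeta$ is not in the support of $\sigma$;
\item $f$ extends to a regular function near $\s_\zeta$, and $f^s\neq1$ on $\s_\zeta$.
\end{enumerate}
\end{theorem}

\begin{proof}
At almost every point of an arc $J$ around $\zeta$, the radial limit of $F$ satisfies $\Sigma(F)\subset\partial\B$. It also satisfies $d\neq1$, because $1-d$ is bounded and not identically zero. At such a point $\beta\neq0$, since otherwise $d=|\alpha|^2=1$. Hence $\nu^N=0$ and $X=0$ there.

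$1\Rightarrow2$. Let $\Delta$ be the intersection of $\dd$ with a small disc centered at $\zeta$, so that the angle is defined on $\Delta$ and $\partial\Delta\cap\partial\dd\subset J$. Almost every path in $\Delta$ which ends on $\partial\dd$ satisfies the hypotheses of proposition \ref{onesided}. So $\psi\to0$ and $L\to0$ along almost every such path. By lemma \ref{brownian}, $\psi$ is bounded by a constant times the harmonic measure of $\partial\Delta\cap\dd$, which is $O(1-|z|)$ near $\zeta$.

After shrinking $\Delta$ we thus have $c\geq7/8$, and the same argument applies to the function $\Phi$ of lemma \ref{second}. It gives $\Phi=O(1-|z|)$, hence
$$-\ip XX\leq\kappa\leq2L^2=O(1-|z|)$$
near $\zeta$. On the other hand, pairing \eqref{harnack} with $X(z)\in K$ gives
$$-\ip{X(z)}{X(z)}\geq-\frac{1-|z|}{1+|z|}\ip{X(z)}{X(0)}\geq\varepsilon(1-|z|)\re H(z)$$
for some $\varepsilon>0$, because the form $x\mapsto-\ip x{X(0)}$ is positive on $K\setminus\{0\}$. So $\re H$ is bounded near $\zeta$. Therefore $\sigma$ is absolutely continuous near $\zeta$, and its density, the radial limit of $\re H$, is zero.

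$2\Rightarrow3$. The function $\re H$ tends to $0$ on an arc around $\zeta$, and so does $X$. By Schwarz reflection, $Z$ extends holomorphically across this arc. Its second entry $2/(1-d)=1+H$ has real part $1$ at $\zeta$. Dividing the first entry by the second, we see that $F$ extends as well, and $d(\zeta)\neq1$.

$3\Rightarrow1$. The maps $Z$ and $X$ extend to a neighborhood of $\zeta$. By continuity, $X=0$ on an arc around $\zeta$ and $\Sigma(F(\zeta))\subset\partial\B$, so that $\beta(\zeta)\neq0$. By \eqref{harnack}, the inward normal derivative $x$ of $X$ at $\zeta$ lies in $\frac12X(0)+K$, so it is timelike. The tangential derivative is zero, hence $Z'(\zeta)$ is a nonzero complex multiple of $x$. Since $\ip Z{Z'}=0$, we have $x\in N$, and \eqref{X} shows that $W(\zeta)$ is a nonzero complex multiple of $x$. By lemma \ref{criterion}, the differential of the extension of $f$ is invertible on $\s_\zeta$, hence near $\s_\zeta$.
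\end{proof}

\begin{proof}[Proof of theorem \ref{mainball}]
By theorem \ref{reflection}, we have to count the points of the support of $\sigma$ in the open upper half-plane. This support is invariant under conjugation.

Suppose that $f$ is a Blaschke product of degree $n$. By the multiplicativity of the symmetrization, there are $p_1,\ldots,p_n\in\B$, with real parts $x_1,\ldots,x_n$, such that
$$d(z)=\prod_{l=1}^n\frac{z^2-2x_lz+|p_l|^2}{1-2x_lz+|p_l|^2z^2}.$$
This is a complex Blaschke product of degree $2n$. It takes the value $1$ at exactly $2n$ distinct points of $\partial\dd$, which form the support of $\sigma$. Two of them are $1$ and $-1$, so $n-1$ of them lie in the open upper half-plane.

It remains to show that $f$ is a Blaschke product if the support of $\sigma$ is finite. The components of $X$ are dominated by $\re H$, so they are Poisson integrals of measures with finite support. Hence $Z$ and $F$ are rational. Being bounded on $\dd$, the map $F$ is holomorphic near $\overline\dd$. Thus $f$ is continuous up to $\partial\B$, where $|f|=1$. Its zeros lie over the finitely many zeros of $d$, and theorem \ref{blaschke} applies.
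\end{proof}

\begin{proof}[Proof of corollary \ref{maincorollary}]
By theorem \ref{branch}, the closure of $N_f$ does not meet $\partial\B$. Theorem \ref{mainball} gives $\deg f=1$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{crown} D. N. Akhiezer and S. G. Gindikin. On Stein extensions of real symmetric spaces. \emph{Math. Ann.}, 286, 1990.

\bibitem{mongodi} A. Altavilla and S. Mongodi. Slice regular functions as covering maps and global $\star$-roots. arXiv:2109.06920.

\bibitem{cordella} C. Bisi and D. Cordella. Multipoint Schwarz--Pick Lemma for the quaternionic case. arXiv:2312.09664.

\bibitem{bolotnikov} V. Bolotnikov. Finite Blaschke products over quaternions: unitary realizations and zero structure. arXiv:1909.06880.

\bibitem{extension} F. Colombo, G. Gentili, I. Sabadini, and D. C. Struppa. Extension results for slice regular functions of a quaternionic variable. \emph{Adv. Math.}, 222, 2009.

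\bibitem{hardy} C. de Fabritiis, G. Gentili, and G. Sarfatti. Quaternionic Hardy spaces. arXiv:1404.1234.

\bibitem{durrett} R. Durrett. \emph{Brownian Motion and Martingales in Analysis}. Wadsworth, 1984.

\bibitem{dyakonov} K. M. Dyakonov. A characterization of M\"obius transformations. \emph{C. R. Math. Acad. Sci. Paris}, 352, 2014.

\bibitem{gal} S. G. Gal and I. Sabadini. Approximation by polynomials on quaternionic compact sets. arXiv:1406.5516.

\bibitem{twistor} G. Gentili, S. Salamon, and C. Stoppato. Twistor transforms of quaternionic functions and orthogonal complex structures. \emph{J. Eur. Math. Soc.}, 16, 2014.

\bibitem{advances} G. Gentili and D. C. Struppa. A new theory of regular functions of a quaternionic variable. \emph{Adv. Math.}, 216, 2007.

\bibitem{stem} R. Ghiloni and A. Perotti. Slice regular functions on real alternative algebras. \emph{Adv. Math.}, 226, 2011.

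\bibitem{orientation} R. Ghiloni and A. Perotti. On a class of orientation-preserving maps of $\rr^4$. arXiv:1902.11227.

\bibitem{lempert} L. Lempert and R. Sz\H{o}ke. Global solutions of the homogeneous complex Monge--Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds. \emph{Math. Ann.}, 290, 1991.

\bibitem{inner} A. Monguzzi, G. Sarfatti, and D. Seco. Quaternionic inner and outer functions. arXiv:1810.10070.

\bibitem{moebius} C. Stoppato. Regular Moebius transformations of the space of quaternions. arXiv:0811.0965.

\bibitem{zhong} D. Zhong. Compact branch sets and injectivity of proper branched coverings. arXiv:2611.11844.

\end{thebibliography}

\end{document}
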